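\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Sq}{\operatorname{Sq}}

\title[Real Moduli of Weighted Points]
{Integral Cohomology of Real Moduli Spaces of Weighted Points in
Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral cohomology groups of the real locus of the
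geometric invariant theory quotient
\((\mathbb P^{m-1})^n/\!\!/PGL_m\), for all \(m\) and \(n\) and all
generic weights. Every nonzero torsion class has order two. The Betti
numbers count pairs consisting of an even Young diagram and a
permutation whose descents are prescribed by the diagram and the
weights. The same method treats every local system with fibre \(\Z\).
For \(m=2\) we recover the Farber--Sch\"utz formula for planar polygon
spaces. We give complete calculations for seven and eight points in the
plane and for nine points in space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The Schubert cells of a real Grassmannian have incidence numbers \(0\)
and \(\pm2\). From them Ehresmann obtained its Betti numbers and showed
that its torsion has order two \cite{Ehresmann}. Kocherlakota found the
incidence numbers of all real flag manifolds \cite{Kocherlakota}, and
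Hudson--Matszangosz--Wendt extended the torsion statement to all partial
flags of type \(A\) \cite{HMW}.

The torus quotients of a Grassmannian are Mumford's moduli spaces of
weighted points in projective space \cite{GIT,GM}. Kirwan computed the
Betti numbers of their complex points \cite{Kirwan}, and Goldin the
rational cohomology ring \cite{Goldin}. For the real points,
Goldin--Holm determined the cohomology with coefficients in \(\F_2\)
\cite{GoldinHolm}; see also \cite{HHP,BairdHeydari}. These methods use
an equivariantly perfect stratification. Over \(\R\), the normal bundles
of the strata can be nonorientable or have vanishing Euler class, so the
argument does not pass to other coefficients. Points on a line form a
planar polygon space, and there Farber--Sch\"utz found the integral
answer by a different Morse-theoretic argument \cite{FarberSchuetz}. For
points in the plane or in higher dimension, we know of no general
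calculation even of the rational Betti numbers.

This paper determines the integral cohomology groups in every dimension.
Let \(2\leq m\leq n-2\), put \([n]=\{1,\ldots,n\}\), and fix weights
\[
 0<\alpha_1\leq\cdots\leq\alpha_n<1,\qquad
 \alpha_1+\cdots+\alpha_n=m.
\]
Write \(\alpha(S)=\sum_{j\in S}\alpha_j\). We assume that \(\alpha\) is
\emph{generic}: \(\alpha(S)\notin\Z\) for every nonempty proper subset
\(S\subset[n]\). A configuration of lines \(p_1,\ldots,p_n\) in
\(\R^m\) is \emph{stable} if
\[
 \sum_{p_j\subset L}\alpha_j<\dim L
 \qquad\text{for all subspaces }0\ne L\subsetneq\R^m.
\]
Let \(M_\alpha\) be the space of stable configurations modulo
\(PGL_m(\R)\). It is the real locus of the smooth projective quotient,
and is a closed manifold of dimension \((m-1)(n-m-1)\).

A \emph{path} is a function \(r:\{0,\ldots,n\}\to\Z\) with \(r(0)=0\),
\(r(n)=m\), and increments \(0\) or \(1\). Its \emph{pivots} are the
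indices \(i\) with \(r(i)>r(i-1)\). Its Young diagram has one box for
each pair \(i<j\) in which \(i\) is a pivot and \(j\) is not. Rows are
indexed by \(i\) and columns by \(j\), and \(|r|\) is the number of
boxes. Call \(r\) \emph{even} if all rows and columns have even length.
For a permutation \(u=u_1\cdots u_n\), put \(u[i]=\{u_1,\ldots,u_i\}\),
\(\Des(u)=\{i:u_i>u_{i+1}\}\), and \(\des(u)=|\Des(u)|\). The pair
\((u,r)\) is \emph{admissible} if
\[
 \Des(u)=I(u,r),\qquad\text{where}\quad
 I(u,r)=\{i\in[n-1]:r(i)>\alpha(u[i])\}.
\]

\begin{mainthm}
For every generic \(\alpha\),
\[
 H^k(M_\alpha;\Z)\cong\Z^{\beta_k}\oplus(\Z/2)^{\tau_k},
\]
where \(\tau_0=0\) and
\begin{align*}
 \sum_k\beta_kt^k
 &=\sum_{\substack{(u,r)\text{ admissible}\\ r\text{ even}}}
   t^{|r|-\des(u)},\\
 \sum_k(\beta_k+\tau_k+\tau_{k+1})t^k
 &=\frac1{(1-t)^{n-1}}
   \sum_{(u,r)\text{ admissible}}(-1)^{\des(u)}t^{|r|}.
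\end{align*}
\end{mainthm}

Theorem~\ref{thm:twisted} gives the corresponding result for every local
system with fibre \(\Z\). The absence of other torsion is not a general
feature of real torus quotients: real toric manifolds can have odd
torsion of any order \cite{ChoiPark}.

The proof replaces the unstable locus in the Grassmannian by a union of
Schubert varieties lying over the facets of the permutohedron. Each
vertex of the permutohedron carries its own Schubert decomposition. A
continuous family of orthogonal matrices identifies all these
decompositions, and Solomon's descent basis then splits the resulting
cochain complex. After inverting \(2\), every summand is computed from
the Schubert incidence numbers. Modulo \(2\), the same space gives a
free resolution of the cohomology. We use it to bound the Bockstein
cohomology by the Betti numbers already found, which excludes classes of
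order four.

For equal weights the formula involves only the descent numbers of the
symmetric group (Corollary~\ref{cor:equal}). For example, the moduli
space of seven points in \(\mathbb{RP}^2\) has rational Poincar\'e
polynomial \(1+34t^3+15t^4\). By the Kempf--Ness theorem, \(M_\alpha\)
is also the space of Parseval frames in \(\R^m\) with squared norms
\(\alpha_j\), up to orthogonal maps and changes of sign of the vectors.
The topology of frame spaces is studied in
\cite{DykemaStrawn,Mare,BKNS}.

Several ingredients have earlier sources. Resolving an unstable locus by
Schubert varieties over a building is Orlik's method for period domains
\cite{Orlik}. Dat--Orlik--Rapoport also treat its analogue over the
field with one element, where the building is a Coxeter complex
\cite{DOR}. The descent basis is due to Solomon \cite{Solomon}; see also
\cite{Bjorner}. Comparing Bockstein and rational cohomology is a
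classical way to control \(2\)-torsion \cite{BorelHirzebruch}. The
presentation of the mod \(2\) cohomology in Corollary~\ref{cor:kirwan}
is that of Goldin--Holm; what we need is the resolution behind it. For
\(m=2\), the torsion statement with constant coefficients follows from
\cite{FarberSchuetz} by transfer, as in \cite{Kamiyama}. For the real
moduli spaces of stable pointed rational curves, the analogous statement
is proved in \cite{EHKR,Rains}.

Sections~\ref{sec:stable} and~\ref{sec:cells} introduce the resolution
of the unstable locus and the required combinatorics.
Section~\ref{sec:odd} treats coefficients in \(\Z[1/2]\), and
Section~\ref{sec:two} treats the prime two.
Section~\ref{sec:integral} combines them and discusses polygons and
equal weights. The explicit calculations are in
Sections~\ref{sec:plane} and~\ref{sec:space}.

\section{Stable subspaces and the permutohedron}
\label{sec:stable}

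Write \(M=M_\alpha\). Let \(X\) be the Grassmannian of \(m\)-planes in
\(\R^n\), with tautological bundle \(\cE\). For \(E\in X\) and
\(S\subseteq[n]\), let \(\rk_E(S)\) be the dimension of the orthogonal
projection of \(E\) to \(\R^S\). For nonempty proper \(S\), put
\[
 Z_S=\{E\in X:\rk_E(S)<\alpha(S)\},\qquad
 Z=\bigcup_SZ_S,\qquad X^s=X\setminus Z.
\]
If \(E\) is the row space of an \(m\times n\) matrix, then \(\rk_E(S)\)
is the rank of the columns indexed by \(S\). Thus \(E\in X^s\) exactly
when the columns are nonzero and their lines form a stable
configuration. The Gelfand--MacPherson correspondence \cite{GM}
identifies \(M\) with the quotient of \(X^s\) by the free and proper
action of \((\R^\times)^{n-1}\times\{1\}\).

Put \(\Gamma=\{\pm1\}^{n-1}\times\{1\}\). The principal
\(\R_{>0}^{n-1}\)-bundle \(X^s/\Gamma\to M\) is trivial. Since \(M\) is
compact, we obtain
\begin{equation}
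\label{eq:shift}
 H^k(M)\cong H_c^{k+n-1}(X^s/\Gamma)\cong H_\Gamma^{k+n-1}(X,Z).
\end{equation}
This holds with coefficients in any \(\Gamma\)-equivariant local system
on \(X\), descended to \(M\). With coefficients in \(\F_2\), it is
linear over \(H_\Gamma^*(X)\), which acts on the left side through
restriction to \(H^*_\Gamma(X^s)=H^*(M)\).

A \emph{twist} is a tuple
\(\lambda=(\varepsilon;b_1,\ldots,b_n)\in\{0,1\}^{1+n}\) with
\(\varepsilon m+\sum_jb_j\) even. Let \(\Z_\lambda\) be the orientation
system of the equivariant line bundle \((\det\cE)^{\otimes\varepsilon}\)
tensored with the character \(\prod_jt_j^{b_j}\) of
\((\R^\times)^n\). The parity condition says that the scalar \(-1\) acts
trivially on \(\Z_\lambda\). We use the same symbol for the descended
system on \(M\).

Let \(\Pi\subset\R^n\) be the convex hull of the permutations of
\((n-1,\ldots,1,0)\). It has a facet \(\Pi_S\) for each nonempty proper
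\(S\), on which the sum of the coordinates in \(S\) is maximal. A
\emph{chain} is a possibly empty family
\(\sigma=\{S_1\subsetneq\cdots\subsetneq S_k\}\) of such subsets. The
faces of \(\Pi\) are the intersections
\(\Pi_\sigma=\bigcap_{S\in\sigma}\Pi_S\), of dimension
\(n-1-|\sigma|\). Orient them so that the cellular coboundary is
\[
 \partial\sigma=\sum_{a=1}^k(-1)^{a-1}(\sigma\setminus\{S_a\}).
\]
Set
\[
 Z_\sigma=\bigcup_{S\in\sigma}Z_S,\qquad
 \cZ=\bigcup_S\Pi_S\times Z_S\subset\Pi\times X.
\]
The fibre of \(\cZ\) over a point of the open face \(\Pi_\sigma^\circ\)
is \(Z_\sigma\). We let \(\Gamma\) act trivially on \(\Pi\).

\begin{lemma}
\label{lem:resolution}
The projection \((\Pi\times X,\cZ)\to(X,Z)\) induces isomorphisms in
ordinary and in \(\Gamma\)-equivariant cohomology, with coefficients in
any equivariant local system on \(X\).
\end{lemma}

\begin{proof}
Fix \(E\in Z\), and put \(f=\rk_E-\alpha\). This function is submodular
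and vanishes on \(\varnothing\) and \([n]\). The fibre of \(\cZ\to Z\)
over \(E\) is the union of the facets \(\Pi_S\) with \(f(S)<0\). By the
nerve lemma it has the homotopy type of the order complex of
\(P=\{S:f(S)<0\}\). Let \(S_0\in P\) minimize \(f\). For \(S\in P\),
\[
 f(S\cap S_0)\leq f(S)+f(S_0)-f(S\cup S_0)\leq f(S)<0.
\]
Hence the relations \(S\supseteq S\cap S_0\subseteq S_0\) contract
\(P\). All spaces involved are compact and semialgebraic, so the
Vietoris--Begle theorem applies to \(\cZ\to Z\). The five lemma gives
the ordinary statement, and the spectral sequence of the Borel
construction gives the equivariant one.
\end{proof}

\begin{lemma}
\label{lem:frame}
There is a continuous map \(g:\Pi\to O(n)\) such that
\(g(p)\R^{[i]}=\R^S\) whenever \(p\in\Pi_S\) and \(|S|=i\).
\end{lemma}

\begin{proof}
For a complete flag \(F\) in \(\R^n\), let \(\mu(F)\in\Pi\) be the
diagonal of \(\sum_{a=1}^{n-1}\operatorname{pr}_{F_a}\), where
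\(\operatorname{pr}\) denotes orthogonal projection. Choose a flag with
all Pl\"ucker coordinates nonzero. The closure of its
\(\R_{>0}^n\)-orbit is the nonnegative part of a projective toric
variety containing all coordinate flags. The moment map \(\mu\) sends it
homeomorphically onto \(\Pi\); see \cite[Theorem~2]{Atiyah} and
\cite[\S4.2]{Fulton}. This gives a continuous section of \(\mu\).

For any flag,
\[
 \sum_{j\in S}\mu(F)_j
 =\sum_a\operatorname{tr}
   (\operatorname{pr}_{\R^S}\operatorname{pr}_{F_a})
 \leq\sum_a\min(a,|S|).
\]
Equality holds when \(\mu(F)\in\Pi_S\), and it forces \(F_{|S|}=\R^S\).
As \(\Pi\) is contractible, the section lifts through the finite
covering from \(O(n)\) to the flag manifold.
\end{proof}

\section{Schubert cells and descents}
\label{sec:cells}

Every permutation \(u\) determines a Schubert decomposition of \(X\),
with cells
\[
 C_r^u=\{E:\rk_E(u[i])=r(i)\text{ for all }i\}\cong\R^{|r|}.
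\]
The coordinates are the free entries of the reduced echelon form, with
columns read in the order \(u\). The origin is the only coordinate
subspace in the cell. The closure of \(C_r^u\) consists of the cells
with \(r'\leq r\) pointwise.

Fix a twist \(\lambda\). Call an integer \(i\) \emph{passive} if
\(i\equiv n-m+\varepsilon\pmod2\), and \emph{active} otherwise. Let
\(\bar\imath\) be the passive element of \(\{i-1,i\}\). Write
\(\gamma_j\) for the change of sign of the \(j\)-th coordinate. The next
lemma is a twisted form of the incidence rule of
\cite{Ehresmann,Kocherlakota}.

\begin{lemma}
\label{lem:incidence}
Take cellular cochains with coefficients in \(\Z_\lambda\).
\begin{enumerate}
\item The element \(\gamma_{u_i}\) acts on the generator of \(C_r^u\) by
\((-1)^{r(\bar\imath)+b_{u_i}}\).
\item If \(r'\) is obtained by raising \(r\) by one at an active
position, the incidence number of \(C_r^u\) and \(C_{r'}^u\) is
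\(\pm2\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(i\) is not a pivot, then \(\gamma_{u_i}\) negates a column of
\(r(i-1)=r(i)\) coordinates. It acts trivially on \(\det\cE\) at the
origin. If \(i\) is a pivot, it negates a row of \(n-m-i+r(i)\)
coordinates and acts by \(-1\) on \(\det\cE\). In this case
\[
 n-m-i+r(i)+\varepsilon\equiv r(\bar\imath)\pmod2.
\]
The character contributes \((-1)^{b_{u_i}}\) in both cases. This proves
(1).

Suppose that \(r\) is raised at \(i\). The union
\(C_r^u\cup C_{r'}^u\) is smooth, and the root curve joining the two
origins is transverse to \(C_r^u\); see, for example,
\cite[Lemma~4.2]{LiuLiu}. The contractible hypersurface \(C_r^u\) has
two sides, so the incidence number is a sum of two signs. The torus acts
on the tangent line of the root curve by
\((t_{u_i}/t_{u_{i+1}})^{\pm1}\). Hence \(\gamma_{u_i}\) exchanges the
sides. If \(i\) is active, (1) shows that \(\gamma_{u_i}\) acts by the
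same sign on the two generators. The two contributions are therefore
equal.
\end{proof}

We call a pair \((u,r)\) \emph{balanced} if
\[
 r(\bar\imath)\equiv b_{u_i}\pmod2\qquad(1\leq i\leq n).
\]
We call it \emph{rigid} if
\[
 r(i-1)<\alpha(u[i])<r(i+1)
\]
for every active \(i\in[n-1]\) with \(r(i+1)=r(i-1)+1\). A pair is
\emph{essential} if it is admissible, balanced, and rigid. Let
\(\beta_k^\lambda\) be the number of essential pairs with
\(|r|-\des(u)=k\).

Since the scalar \(-1\) acts trivially, Lemma~\ref{lem:incidence}(1)
shows that \(\sum_i(r(\bar\imath)+b_{u_i})\) is even. It also shows that
the generator of \(C_r^u\) is \(\Gamma\)-invariant exactly when
\((u,r)\) is balanced.

\begin{lemma}
\label{lem:cubes}
Fix \(u\). Group the paths \(r\) for which \((u,r)\) is admissible
according to their values at the passive positions. Each group is the
vertex set of a cube whose edges raise one active value. Its members are
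all balanced or all unbalanced. The cube is a point if and only if its
members are rigid.
\end{lemma}

\begin{proof}
The two neighbours of an active position \(i\in[n-1]\) are passive. They
determine \(r(i)\), unless \(r(i+1)=r(i-1)+1\), in which case there are
two choices. Admissibility imposes one condition at each position. If
\(\alpha(u[i])\) lies between the two choices, exactly one of them
satisfies this condition. Otherwise both do or neither does. Being
balanced depends only on the passive values.
\end{proof}

Consider a complex whose basis is the vertex set of a cube of positive
dimension, and whose differential is given by a unit along each upward
edge. It is the cone of an isomorphism between two opposite facets, so
it is acyclic. We will use this fact several times.

For \(I\subseteq[n-1]\), put \(\sigma(u,I)=\{u[i]:i\in I\}\). Every
chain has a unique expression \(\sigma=\sigma(u,I)\) with
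\(\Des(u)\subseteq I\). Here \(u\) is the unique shortest permutation
refining \(\sigma\), and we write \(\ell(\sigma)=\ell(u)\) for its
number of inversions. If \(\sigma'\subseteq\sigma\), then
\(\ell(\sigma')\leq\ell(\sigma)\), with equality only if the two chains
have the same \(u\).

Call \(\sigma\) \emph{\(r\)-stable} if \(r(|S|)>\alpha(S)\) for all
\(S\in\sigma\). Thus \(\sigma(u,I)\) is \(r\)-stable exactly when
\(I\subseteq I(u,r)\). Let \(W_u\) be generated by the transpositions
\(s_i=(i\ \,i+1)\) with \(i\in\Des(u)\). Following \cite{Solomon},
define
\[
 z(u,I)=\sum_{w\in W_u}\operatorname{sgn}(w)\,\sigma(uw,I)
 \qquad(\Des(u)\subseteq I).
\]

\begin{lemma}
\label{lem:solomon}
The element \(z(u,I)\) equals \(\sigma(u,I)\) plus chains of smaller
\(\ell\), and
\[
 \partial z(u,I)=\sum_{i\in I\setminus\Des(u)}\pm z(u,I\setminus\{i\}).
\]
For every path \(r\), the elements \(z(u,I)\) with
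\(\Des(u)\subseteq I\subseteq I(u,r)\) form a basis of the span of the
\(r\)-stable chains.
\end{lemma}

\begin{proof}
The group \(W_u\) permutes the positions within the decreasing runs of
\(u\). Thus \(\ell(uw)<\ell(u)\) for \(w\ne1\), which gives the first
assertion. When the member of size \(i\in\Des(u)\) is removed, the terms
for \(w\) and \(ws_i\) cancel. This gives the boundary formula.

Within each run, \(u\) lists the largest indices first. Since
\(\alpha_j\) is weakly increasing in \(j\), we have
\(\alpha((uw)[i])\leq\alpha(u[i])\) for all \(i\) and all \(w\in W_u\).
If \(\sigma(u,I)\) is \(r\)-stable, so is every chain in \(z(u,I)\). The
last assertion now follows from triangularity.
\end{proof}

\section{Cohomology with 2 inverted}
\label{sec:odd}

In this section cohomology is nonequivariant, with coefficients in
\(\Z_\lambda[1/2]\). Put \(\cU=(\Pi\times X)\setminus\cZ\). By
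\eqref{eq:shift} and Lemma~\ref{lem:resolution},
\begin{equation}
\label{eq:invariants}
 H^k(M)\cong H_c^{k+n-1}(\cU)^\Gamma.
\end{equation}
Decompose \(\cU\) into the \(\Gamma\)-invariant subsets
\[
 \cU_u=\bigcup_{I\supseteq\Des(u)}
 \Pi_{\sigma(u,I)}^\circ\times(X\setminus Z_{\sigma(u,I)}).
\]
The union \(\cU_{\leq l}\) of those with \(\ell(u)\leq l\) is open. The
difference \(\cU_{\leq l}\setminus\cU_{\leq l-1}\) is the topological
disjoint union of those with \(\ell(u)=l\).

\begin{proposition}
\label{prop:split}
For every \(l\), the sequence of \(\Gamma\)-modules
\[
 0\longrightarrow H_c^*(\cU_{\leq l-1})
 \longrightarrow H_c^*(\cU_{\leq l})
 \longrightarrow\bigoplus_{\ell(u)=l}H_c^*(\cU_u)\longrightarrow0
\]
is exact.
\end{proposition}

\begin{proof}
We must show that the connecting maps vanish. For this we may forget the
action of \(\Gamma\). With \(g\) as in Lemma~\ref{lem:frame}, consider
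the homeomorphism
\[
 (p,E)\longmapsto(p,g(p)^{-1}E)
\]
of \(\Pi\times X\). It preserves the coefficient system, because \(\cE\)
is \(O(n)\)-equivariant. For \(p\in\Pi_S\) we have
\(\rk_E(S)=\rk_{g(p)^{-1}E}([\,|S|\,])\). It therefore carries \(\cU\)
onto the union of the cells \(\Pi_\sigma^\circ\times C_r^e\) with
\(\sigma\) an \(r\)-stable chain, where \(e\) is the identity
permutation. The filtration is still given by \(\ell(\sigma)\).

Thus \(H_c^*(\cU)\) is computed by the subcomplex of
\(C^*(\Pi)\otimes C^*(X)\) spanned by these cells. By
Lemma~\ref{lem:solomon}, this subcomplex has the basis
\[
 z(u,I)\otimes[C_r^e],\qquad \Des(u)\subseteq I\subseteq I(u,r).
\]
The differential of \(C^*(\Pi)\) preserves \(u\), by the same lemma. The
differential of \(C^*(X)\) raises \(r\), so it can only enlarge
\(I(u,r)\), and it also preserves \(u\). Hence the complex is a direct
sum of subcomplexes indexed by \(u\). By triangularity, the complex of
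\(\cU_{\leq l}\) is the sum of those with \(\ell(u)\leq l\). All
connecting maps vanish.
\end{proof}

\begin{theorem}
\label{thm:odd}
The module \(H^k(M;\Z_\lambda[1/2])\) is free of rank
\(\beta_k^\lambda\).
\end{theorem}

\begin{proof}
Fix \(u\). The space \(\cU_u\) is the union of the \(\Gamma\)-invariant
cells
\[
 \Pi_{\sigma(u,I)}^\circ\times C_r^u,\qquad
 \Des(u)\subseteq I\subseteq I(u,r).
\]
The cells with \((u,r)\) admissible form the closed subset
\(\Pi_{\sigma(u,\Des(u))}^\circ\times Y_u\), where \(Y_u\) is the union
of the corresponding \(C_r^u\). Filter the cochain complex of the
remaining cells by \(|r|\). For each \(r\), the sets \(I\) form a cube
of positive dimension with coefficients \(\pm1\), so this complex is
acyclic. Restriction gives an equivariant isomorphism
\[
 H_c^{j+n-1-\des(u)}(\cU_u)\cong H_c^j(Y_u).
\]

Taking \(\Gamma\)-invariants is exact over \(\Z[1/2]\). The invariant
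cochains of \(Y_u\) are spanned by the balanced paths. Raising a passive
value destroys the balanced condition. By Lemmas~\ref{lem:incidence}
and~\ref{lem:cubes}, the invariant complex is therefore a sum of cubes
with coefficient \(\pm2\) along every edge. Only the cubes of dimension
zero contribute. Hence \(H_c^j(Y_u)^\Gamma\) is free on the essential
pairs \((u,r)\) with \(|r|=j\). An extension of free modules is free, so
Proposition~\ref{prop:split} and \eqref{eq:invariants} complete the
proof.
\end{proof}

\section{The mod 2 resolution and the Bockstein}
\label{sec:two}

In this section coefficients are in \(\F_2\). Put
\[
 R=H^*(B\Gamma)=\F_2[\delta_1,\ldots,\delta_{n-1}],\qquad
 \delta_n=0,\qquad \cA=H_\Gamma^*(X),
\]
where \(\delta_j\) is the class of the \(j\)-th coordinate character.
The fixed points of \(\Gamma\) in \(X\) are the coordinate subspaces.

Let \(x_1,\ldots,x_m\) be the equivariant Stiefel--Whitney roots of
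\(\cE\). The Schur polynomials whose diagrams fit in the
\(m\times(n-m)\) rectangle give a basis of \(H^*(X)\). If \(Y\) is a
closed union of cells of one Schubert decomposition, then
\(H^*(X)\to H^*(Y)\) is onto, because all incidence numbers are even. By
the Leray--Hirsch theorem, these Schur polynomials form an \(R\)-basis
of \(\cA\), the module \(H_\Gamma^*(Y)\) is free, and
\(\cA\to H_\Gamma^*(Y)\) is onto. By the localization theorem,
\(H_\Gamma^*(Y)\) injects into the equivariant cohomology of the fixed
points. In particular,
\[
 J_\sigma=H_\Gamma^*(X,Z_\sigma)
\]
is the ideal of classes in \(\cA\) vanishing at the fixed points in
\(Z_\sigma\).

We use the exterior-power description of the Grassmannian; compare
\cite{LaksovThorup}. Put \(V=R[x]/\prod_{j=1}^n(x+\delta_j)\). The map
\[
 \textstyle\bigwedge_R^mV\longrightarrow\cA,\qquad
 f_1\wedge\cdots\wedge f_m\longmapsto
 \dfrac{\det(f_a(x_l))}{\prod_{a<l}(x_a+x_l)}
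\]
is well defined, as one sees by restricting to the fixed points. It
sends wedges of monomials to the Schur basis, so it is an isomorphism.
For a permutation \(u\), put
\[
 q_i=\prod_{j>i}(x+\delta_{u_j}),\qquad
 \xi_r^u=\bigwedge_{i\text{ a pivot of }r}q_i.
\]
Then \(q_0=0\) in \(V\), and \(q_1,\ldots,q_n\) is a basis of \(V\).
Hence the classes \(\xi_r^u\), of degree \(|r|\), form a basis of
\(\cA\). The polynomial \(q_i\) vanishes at \(\delta_{u_j}\) exactly
when \(j>i\). Thus \(\xi_r^u\) vanishes at the origin of \(C_{r'}^u\)
unless \(r'\geq r\), and it is nonzero there when \(r'=r\). This
triangularity shows that
\begin{equation}
\label{eq:ideal}
 J_{\sigma(u,I)}=\bigoplus_{r:\ I\subseteq I(u,r)}R\,\xi_r^u .
\end{equation}
Define a complex of graded free \(R\)-modules by
\[
 K_k=\bigoplus_{|\sigma|=k}J_\sigma\qquad(0\leq k\leq n-1),
\]
with differential \(\partial\) given by the inclusions
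\(J_\sigma\subseteq J_{\sigma\setminus\{S\}}\).

\begin{proposition}
\label{prop:exact}
The complex \(K_\bullet\) is exact in positive degrees.
\end{proposition}

\begin{proof}
Let \(\kappa\) be an algebraic closure of \(\F_2\). We first show that
\(K_\bullet\otimes_R\kappa\) is exact for every specialization
\(\delta_j\mapsto c_j\in\kappa\) other than the origin.

Let \(V_S\subset V\) be the ideal generated by
\(\prod_{j\notin S}(x+\delta_j)\). The ideal \(V_{u[i]}\) has basis
\(q_1,\ldots,q_i\). By \eqref{eq:ideal}, \(J_\sigma\) is a direct
summand of \(\bigwedge^mV\). It is spanned by the decomposable wedges
that have more than \(\alpha(S)\) factors in \(V_S\) for every
\(S\in\sigma\). The same description holds after specialization.

Partition \([n]\) into blocks \(B\) according to the value \(c_B\) of
\(c_j\). Since \(c_n=0\), there are at least two blocks. We have
\[
 V\otimes_R\kappa=\bigoplus_B\kappa[x]/(x+c_B)^{|B|}.
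\]
In the summand indexed by \(B\), take the basis
\(e_{B,a}=(x+c_B)^{|B|-a}\), for \(1\leq a\leq|B|\). For every \(S\),
the subspace \(V_S\otimes_R\kappa\) is spanned by the \(e_{B,a}\) with
\(a\leq|B\cap S|\). So this one basis is adapted to all \(S\). For a set
\(\omega\) of \(m\) basis vectors, put
\[
 f(S)=\#\{e_{B,a}\in\omega:a\leq|B\cap S|\}-\alpha(S).
\]
Then \(K_\bullet\otimes_R\kappa\) is the direct sum, over all
\(\omega\), of the augmented chain complexes of the order complexes
\(\Delta_\omega\) of \(\{S:f(S)>0\}\).

The function \(f\) vanishes on \(\varnothing\) and \([n]\), and
\(f(S)=\sum_Bf(S\cap B)\). Define
\[
 \hat f(y)=\int_{-\infty}^{\infty}f(\{j:y_j>s\})\,ds
 \qquad\text{on }\R^n/\R\mathbf1_{[n]} .
\]
This function is linear on each cone of the braid arrangement, and
\(\hat f(\mathbf1_S)=f(S)\). Additivity over the blocks gives
\[
 \hat f(y+s\mathbf1_B)=\hat f(y)+sf(B).
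\]
By genericity, \(f(B)\ne0\). Hence the cone \(\{\hat f>0\}\) is
homeomorphic to an open half-space. Its intersection with the Coxeter
complex, realized with vertices \(\mathbf1_S\), is therefore
contractible. Since \(\hat f\) is affine on each simplex, this
intersection deformation retracts onto \(\Delta_\omega\). This proves
the exactness of the fibre.

A bounded complex of finite free modules with exact fibre at a maximal
ideal is exact after localization there. Thus the homology of
\(K_\bullet\) is supported at the origin and has finite length. Recall
the acyclicity lemma \cite[Lemme~1.8]{PeskineSzpiro}: over a Noetherian
local ring of depth at least \(s\), a complex
\(0\to F_s\to\cdots\to F_0\) of finite free modules whose homology has
finite length is exact in positive degrees. Apply it at the origin, with
\(s=n-1\).
\end{proof}

\begin{corollary}
\label{cor:kirwan}
Restriction identifies \(H^*(M)\) with \(H_0(K_\bullet)=\cA/\sum_SJ_{\{S\}}\).
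Every local system on \(M\) with fibre \(\Z\) is isomorphic to some
\(\Z_\lambda\).
\end{corollary}

\begin{proof}
Filter \((\Pi\times X,\cZ)\) by the skeleta of \(\Pi\). The spectral
sequence in equivariant cohomology has \(E_1^{p,*}=K_{n-1-p}\) and
\(d_1=\partial\). By Proposition~\ref{prop:exact}, its second page is
concentrated in the column \(p=n-1\). Lemma~\ref{lem:resolution} and
\eqref{eq:shift} now give an isomorphism of graded \(\cA\)-modules
\(H^*(M)\cong H_0(K_\bullet)\). This module is cyclic, and its generator
in degree zero must be \(1\). So restriction is onto with the stated
kernel.

The first Stiefel--Whitney class of \(\Z_\lambda\) is
\[
 w_\lambda=\varepsilon(x_1+\cdots+x_m)+\sum_jb_j\delta_j.
\]
These classes exhaust \(\cA^1\), because \(b_n\) may be chosen to satisfy
the parity condition. Hence they exhaust \(H^1(M)\).
\end{proof}

The Bockstein of \(\Z_\lambda\), reduced modulo two, is the operator
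\(d_\lambda=\Sq^1+w_\lambda\). It has square zero and preserves each
\(J_\sigma\).

\begin{lemma}
\label{lem:bockstein}
We have
\[
 d_\lambda\xi_r^u=\chi_r^u\,\xi_r^u+\sum_{r'}\xi_{r'}^u,\qquad
 \chi_r^u=\sum_{i=1}^n\bigl(r(\bar\imath)+b_{u_i}\bigr)\delta_{u_i},
\]
where \(r'\) runs over the paths obtained by raising one active value of
\(r\). Moreover, \(\chi_r^u=0\) exactly when \((u,r)\) is balanced.
\end{lemma}

\begin{proof}
The derivation \(\Sq^1\) squares every \(x_l\) and \(\delta_j\). It
multiplies \(\prod_{a<l}(x_a+x_l)\) by \((m-1)\sum_lx_l\).
Multiplication by \(\sum_lx_l\) acts on a wedge by multiplying each
factor in turn by \(x\). It follows that \(d_\lambda\xi_r^u\) is the sum
of \((\sum_jb_j\delta_j)\xi_r^u\) and the wedges obtained by replacing
one factor \(q_i\) with
\[
 \Bigl((n-i+m-1+\varepsilon)x+\sum_{j>i}\delta_{u_j}\Bigr)q_i.
\]
The coefficient of \(x\) is odd exactly when \(i\) is passive. Now use
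\(xq_i=q_{i-1}+\delta_{u_i}q_i\). The term containing \(q_{i-1}\)
vanishes if \(i=1\) or if \(i-1\) is a pivot. Otherwise it is
\(\xi_{r'}^u\), where \(r'\) is raised at the active position \(i-1\).

The coefficient of \(\delta_{u_i}\xi_r^u\) is \(b_{u_i}+r(i-1)\), plus
one if \(i\) is a passive pivot. This equals \(b_{u_i}+r(\bar\imath)\).
The sum of these \(n\) coefficients is even. So if those of
\(\delta_1,\ldots,\delta_{n-1}\) vanish, all of them do.
\end{proof}

\begin{proposition}
\label{prop:bound}
The cohomology of \((H^*(M),d_\lambda)\) has dimension at most
\(\beta_k^\lambda\) in degree \(k\). Furthermore,
\begin{equation}
\label{eq:modtwo}
 \sum_k\dim H^k(M;\F_2)\,t^k
 =\frac1{(1-t)^{n-1}}
  \sum_{(u,r)\text{ admissible}}(-1)^{\des(u)}t^{|r|}.
\end{equation}
\end{proposition}

\begin{proof}
Regard \(K_\bullet\) as a double complex with differentials \(\partial\)
and \(d_\lambda\). Give an element of \(K_j\) of internal degree \(a\)
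the total degree \(a-j\). By Proposition~\ref{prop:exact} and
Corollary~\ref{cor:kirwan}, the total complex is quasi-isomorphic to
\((H^*(M),d_\lambda)\).

Filter it by \(\ell(\sigma)\). The associated graded is the direct sum,
over all \(u\), of the complexes
\(\bigoplus_{I\supseteq\Des(u)}J_{\sigma(u,I)}\). By \eqref{eq:ideal},
such a complex has the \(R\)-basis \((I,\xi_r^u)\) with
\(\Des(u)\subseteq I\subseteq I(u,r)\). For fixed \(r\), these elements
form a cube under \(\partial\), which is acyclic unless \((u,r)\) is
admissible. The \(\partial\)-homology is therefore concentrated in
degree \(\des(u)\), where it equals
\[
 Q_u=J_{\sigma(u,\Des(u))}\Big/
 \sum_{i\notin\Des(u)}J_{\sigma(u,\Des(u)\cup\{i\})}
 =\bigoplus_{r:\ (u,r)\text{ admissible}}R\,\xi_r^u .
\]
Taking alternating sums of Hilbert series proves \eqref{eq:modtwo}.

By Lemmas~\ref{lem:cubes} and~\ref{lem:bockstein},
\((Q_u,d_\lambda)\) is a direct sum of tensor products. In each, one
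factor is the complex of a cube of paths, and the other is
\((R,\Sq^1+\chi)\), where \(\chi=\chi_r^u\) is constant on that cube.
The first factor is acyclic unless the cube is a point. The second is a
tensor product of complexes
\[
 \F_2[\delta],\qquad\delta^a\longmapsto(a+h)\delta^{a+1},
 \qquad h\in\F_2.
\]
Such a complex is acyclic for \(h=1\). For \(h=0\) its cohomology is
\(\F_2\), in degree zero. Hence the cohomology of the associated graded
has one basis element for each essential pair, in total degree
\(|r|-\des(u)\). The spectral sequence of the finite filtration gives
the bound.
\end{proof}

\section{Integral cohomology and applications}
\label{sec:integral}

\begin{theorem}
\label{thm:twisted}
For every generic \(\alpha\) and every twist \(\lambda\),
\[
 H^k(M_\alpha;\Z_\lambda)\cong
 \Z^{\beta_k^\lambda}\oplus(\Z/2)^{\tau_k^\lambda}.
\]
Here \(\beta_k^\lambda\) is the number of essential pairs with
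\(|r|-\des(u)=k\). The torsion ranks are determined by
\(\tau_0^\lambda=0\) and the fact that
\(\beta_k^\lambda+\tau_k^\lambda+\tau_{k+1}^\lambda\) is the coefficient
of \(t^k\) in \eqref{eq:modtwo}.
\end{theorem}

\begin{proof}
The groups are finitely generated. By Theorem~\ref{thm:odd}, they have
ranks \(\beta_k^\lambda\) and no odd torsion. Let \(\nu_k\) be the
number of cyclic summands of \(H^k(M;\Z_\lambda)\) of order \(2^j\) with
\(j\geq2\). The Bockstein cohomology in degree \(k\) has dimension
\(\beta_k^\lambda+\nu_k+\nu_{k+1}\). Proposition~\ref{prop:bound}
therefore forces \(\nu_k=0\). The last assertion is the universal
coefficient theorem.
\end{proof}

\begin{proof}[Proof of the main theorem]
Take \(\lambda=0\). The proof of Lemma~\ref{lem:incidence} shows that
\(r(\bar\imath)\) has the parity of the row or column indexed by \(i\).
Thus balanced means even. For an even path and an active
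\(i\in[n-1]\), both \(r(i-1)\) and \(r(i+1)\) are even, so rigidity is
automatic. Apply Theorem~\ref{thm:twisted}.
\end{proof}

\subsection{Comparison with Farber--Sch\"utz}

For \(m=2\), the manifold \(M_\alpha\) is the space of planar polygons
with side lengths \(\alpha_j\), modulo \(O(2)\)
\cite{HausmannKnutson}. Dividing by \(SO(2)\) instead gives the double
cover with twist \((1;0,\ldots,0)\). Let \(a_k\) be the number of
subsets \(K\subset[n]\) of size \(k+1\) with \(n\in K\) and
\(\alpha(K)<1\).

The balanced diagrams are the rectangles \((s,s)\), with \(s\) even for
the trivial twist and odd for the other. Rigidity is again automatic.
The pivots are \(n-s-1\) and \(n-s\). An admissible \(u\) increases up
to position \(n-s-1\) and decreases from position \(n-s\), so \(n\)
occupies one of these two positions. If \(u_{n-s}=n\), the condition is
\(\alpha(\{u_{n-s},\ldots,u_n\})<1\), and there are \(a_s\) pairs, of
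degree \(s\). If \(u_{n-s-1}=n\), it is \(\alpha(u[n-s-1])<1\), and
there are \(a_{n-2-s}\) pairs, of degree \(s-1\). Hence
\[
 \beta_k=\begin{cases}a_k,&k\text{ even},\\
 a_{n-3-k},&k\text{ odd},\end{cases}
\]
and the other twist exchanges the two cases. The double cover has Betti
numbers \(a_k+a_{n-3-k}\). This is the generic case of
\cite[Theorem~1]{FarberSchuetz}.

\subsection{Equal weights}

The weights \(\alpha_j=m/n\) are generic exactly when \(m\) and \(n\)
are coprime. Write \(M_{m,n}\) for the resulting manifold. Let
\(D_n(I)\) be the number of permutations of \([n]\) with descent set
\(I\), and put \(I(r)=\{i\in[n-1]:r(i)>im/n\}\).

\begin{corollary}
\label{cor:equal}
If \(\gcd(m,n)=1\), the Poincar\'e polynomial of \(M_{m,n}\) over any
field of characteristic different from two is
\[
 \sum_{r\text{ even}}D_n(I(r))\,t^{|r|-|I(r)|}.
\]
\end{corollary}

\begin{proof}
For equal weights, \(I(u,r)=I(r)\) for every \(u\).
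\end{proof}

In the examples below, \(h_k\) denotes
\(\dim H^k(M_{m,n};\F_2)\). These numbers equal the even Betti numbers
of the complex quotient \cite{GoldinHolm,HHP}. We evaluated them by
Kirwan's recursion \cite{Kirwan}, so the equality
\(\sum(-1)^kh_k=\sum(-1)^k\beta_k\) is an independent check in each
case.

\section{Example: seven and eight points in the plane}
\label{sec:plane}

For \(m=3\) and \(n=7,8\), the even diagrams are \(\varnothing\),
\((2,2)\), and \((4,4)\). The empty diagram contributes \(1\) in degree
zero. The other two give the following data.
\[
\begin{array}{c|c|c|c|c|c}
 n&\text{diagram}&\text{pivots}&I(r)&D_n(I(r))&\text{degree}\\ \hline
 7&(2,2)&3,4,7&\{4\}&34&3\\
 7&(4,4)&1,2,7&\{1,2,3,4\}&15&4\\ \hline
 8&(2,2)&4,5,8&\{5\}&55&3\\
 8&(4,4)&2,3,8&\{2,3,4,5\}&99&4
\end{array}
\]
The mod \(2\) Betti numbers are \(1,7,29,64,29,7,1\) for \(n=7\), and
\(1,8,37,121,227,121,37,8,1\) for \(n=8\). Both counts give Euler
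characteristics \(-18\) and \(45\), respectively. The main theorem
yields
\[
\begin{array}{c|c|c}
 k&H^k(M_{3,7};\Z)&H^k(M_{3,8};\Z)\\ \hline
 0&\Z&\Z\\
 1&0&0\\
 2&(\Z/2)^7&(\Z/2)^8\\
 3&\Z^{34}\oplus(\Z/2)^{22}&\Z^{55}\oplus(\Z/2)^{29}\\
 4&\Z^{15}\oplus(\Z/2)^8&\Z^{99}\oplus(\Z/2)^{37}\\
 5&(\Z/2)^6&(\Z/2)^{91}\\
 6&\Z/2&(\Z/2)^{30}\\
 7&0&(\Z/2)^7\\
 8&0&\Z/2
\end{array}
\]

\section{Nine points in space}
\label{sec:space}

The manifold \(M_{4,9}\) has dimension twelve. There are six even
diagrams.
\[
\begin{array}{c|c|c|c}
 \text{diagram}&I(r)&D_9(I(r))&\text{degree}\\ \hline
 \varnothing&\varnothing&1&0\\
 (2,2)&\varnothing&1&4\\
 (4,4)&\{2,3,4\}&245&5\\
 (2,2,2,2)&\{6,7,8\}&56&5\\
 (4,4,2,2)&\{2,3,4,6,7,8\}&496&6\\
 (4,4,4,4)&\{2,3,\ldots,8\}&8&9
\end{array}
\]
Its rational Poincar\'e polynomial is therefore
\[
 1+t^4+301t^5+496t^6+8t^9.
\]
Table~\ref{tab:nine} records the integral groups. Both the \(h_k\) and
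the \(\beta_k\) give Euler characteristic \(189\).

\begin{table}[htbp]
\caption{The groups
\(H^k(M_{4,9};\Z)\cong\Z^{\beta_k}\oplus(\Z/2)^{\tau_k}\).}
\label{tab:nine}
\centering
\begin{tabular}{rrrr}
\toprule
\(k\)&\(h_k\)&\(\beta_k\)&\(\tau_k\)\\
\midrule
0&1&1&0\\
1&9&0&0\\
2&46&0&9\\
3&175&0&37\\
4&506&1&138\\
5&1138&301&367\\
6&1727&496&470\\
7&1138&0&761\\
8&506&0&377\\
9&175&8&129\\
10&46&0&38\\
11&9&0&8\\
12&1&0&1\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
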